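\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{}[theorem]

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathsf D}
\newcommand{\dd}{\mathsf d}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[The Davenport constant for groups of rank $3$]{On the Davenport constant for groups of rank $3$ with large exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Davenport constant $\DD(G)$ of a finite abelian group $G$ is the least length that forces a sequence over $G$ to have a nontrivial zero-sum subsequence. A long-standing conjecture states that $\DD(C_{n_1}\oplus C_{n_2}\oplus C_{n_3})=n_1+n_2+n_3-2$, where $1<n_1\mid n_2\mid n_3$. We prove it whenever $n_2$ is a prime power and $n_3/n_2$ is at least an absolute constant $n_0$. In particular, it holds for $C_p\oplus C_p\oplus C_{pn}$ for all primes $p$ and all $n\ge n_0$. For the same groups we determine the $\eta$-constant and all $k$-th Davenport constants.
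\end{abstract}

\maketitle

\section{Introduction}

Consider a finite abelian group $G\cong C_{n_1}\oplus\ldots\oplus C_{n_r}$, where $1<n_1\mid\ldots\mid n_r$. A sequence over $G$ is a finite list of elements of $G$, not necessarily distinct, and it is zero-sum if these elements add up to $0$. For a positive integer $k$, the $k$-th Davenport constant $\DD_k(G)$ is the least $\ell$ for which any $\ell$ terms from $G$ contain $k$ disjoint nontrivial zero-sum subsequences, and $\DD(G)=\DD_1(G)$ is the Davenport constant. Asking instead for one nontrivial zero-sum subsequence of length at most $n_r$, or exactly $n_r$, defines $\eta(G)$ and the Erd\H os--Ginzburg--Ziv constant $\mathsf s(G)$. We refer to \cite{GG,GH} for these invariants and their role in factorization theory.

One always has $\DD(G)\ge\DD^*(G):=1+\sum_{i=1}^r(n_i-1)$. In the 1960s, Olson and Kruyswijk proved that equality holds for $p$-groups and for groups of rank at most two (see \cite{Ol,vEB}). Equality fails for infinitely many groups of each rank $r\ge4$ (\cite{GS}). For rank three it is conjectured to hold without exception (\cite[Conjecture 3.5]{GG}).

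This conjecture is known for $n_1=2$ (see \cite{GiS}, where $\eta$ and $\DD_k$ are also determined for these groups). In 2026, Pop, Rad, and \c Turca\c s (\cite{PRT}) proved it for $C_{mp^a}\oplus C_{mp^b}\oplus C_{mp^c}$ with $m\in\{2,3,4\}$ and $p$ prime, and Gao, Geroldinger, Wang, and Zeng (\cite{GGWZ}) proved it for $C_n^3$ with $n$ sufficiently large. Their introductions describe further cases.

A basic family left open by this work is $C_p\oplus C_p\oplus C_{pn}$, where $p$ is a prime. If $q$ is a power of $p$ and $K$ is a $p$-group with $\DD(K)\le q$, then $\DD(K\oplus C_{qn})=\DD^*(K\oplus C_{qn})$ for all $n$ (see \cite{vEB}). This classical result settles the case $p\mid n$. In 2007, Bhowmik and Schlage-Puchta (\cite{BS}) settled $p=3$. Together with Halupczok (\cite{BHS}), they showed that, for each fixed $p$, an algorithm can decide for which $n$ coprime to $p$ the conjecture fails. As far as we know, for no prime $p\ge5$ does the literature establish the conjecture for infinitely many $n$ coprime to $p$. We prove it for all $p$ and all $n$ beyond a bound that does not depend on $p$.

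\begin{theorem}\label{main1}
There is an absolute constant $n_0$ with the following property. Let $G=C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$ with $1<n_1\mid n_2\mid n_3$, where $n_2$ is a prime power and $n_3\ge n_0n_2$. Then
\begin{enumerate}
\item[1.] $\DD(G)=n_1+n_2+n_3-2$,
\item[2.] $\eta(G)=2n_1+2n_2+n_3-4$,
\item[3.] $\DD_k(G)=n_1+n_2+kn_3-2$ for every $k\ge1$.
\end{enumerate}
\end{theorem}

This is a special case of our main theorem, which applies in every rank and relaxes the classical condition $\DD(K)\le q$ to $\DD(K)\le 2q-1$.

\begin{theorem}\label{main}
Let $q>1$ be a prime power, let $K$ be a finite abelian group with $\exp(K)\mid q$ and $\DD(K)\le2q-1$, and let $c$ be an integer with $\eta(K\oplus C_q)\le cq$. If $n\ge20c+440$, then $G=K\oplus C_{qn}$ satisfies
\begin{enumerate}
\item[1.] $\DD(G)=\DD^*(G)=qn+\DD(K)-1$,
\item[2.] $\eta(G)=qn+2\DD(K)-2$,
\item[3.] $\DD_k(G)=kqn+\DD(K)-1$ for every $k\ge1$.
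\end{enumerate}
\end{theorem}

For example, $\eta(C_5^3)=33$ (\cite{GHST}), and so $\DD(C_5\oplus C_5\oplus C_{5n})=5n+8$ for all $n\ge580$. The estimate $\mathsf s(C_p^3)\le20370(p-1)+1$ of \cite{Za} passes to prime powers by the usual induction and shows that $n_0=407840$ is admissible in Theorem \ref{main1}. The bound $2q-1$ cannot be raised to $2q+1$, because $\DD(C_2^4\oplus C_{2n})>\DD^*(C_2^4\oplus C_{2n})$ for all odd $n\ge3$ (\cite{GS}). We do not prove the full rank three conjecture: the argument needs both that $n_2$ is a prime power and that $n_3/n_2$ is large.

Item 2 says that $\eta(G)=2\DD(G)-\exp(G)$, a formula proved by Luo (\cite{Luo}) for $p$-groups with $\DD(G)\le2\exp(G)-1$. By \cite{FGWZ}, we have $\mathsf s(K\oplus C_{qn})=\eta(K\oplus C_{qn})+qn-1$ whenever $\exp(K)=q$ and $n\ge\max\{q|K|+1,4|K|+2q\}$. Under this additional condition on $n=n_3/n_2$, the groups of Theorem \ref{main1} therefore have $\mathsf s(G)=2(n_1+n_2+n_3)-5$.

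Our starting point is the method by which Zhong (\cite{Zh}) solved the inverse problem for $\DD_k$ in rank two. There an extremal sequence is cut into blocks whose sums lie in a cyclic subgroup. The inverse theorem for cyclic groups forces all block sums to equal one generator, however the blocks are chosen. Exchanging terms between blocks then lifts relations from the quotient to the group. In rank three we lose a bounded number of blocks, so the block sums are only confined to a short progression. We show that exchanges still suffice to lift one coordinate to the integers (Proposition \ref{pr-lift}). A related reduction appears in \cite{BHS}. It relies on a term of high multiplicity, and thus needs $n$ to be large in terms of $K$.

The lifted coordinate is defined only on subsequences with sum zero in $K$, and it need not be a sum of integers attached to the terms. Hence Olson's congruence does not apply to it. The main new ingredient is an extension of that congruence to such functions (Proposition \ref{pr-key}).

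\section{Notation and Preliminaries}

We write $\N$ for the positive integers, $\N_0$ for the nonnegative integers, and $[a,b]$ for the set of integers between $a$ and $b$. For $x\in\Z$ and $j\in\N_0$, we put $\binom xj=x(x-1)\cdots(x-j+1)/j!$, which is an integer. A sequence is \emph{zero-sum free} if it has no nontrivial zero-sum subsequence. The maximal length of such a sequence over $G$ is $\dd(G)=\DD(G)-1$.

We need to tell equal terms apart, so sequences are written as $S=\prod_{i\in A}g_i$ with a finite index set $A$. For $X\subset A$ and $a\in G$, we set
\begin{itemize}
\item $\sigma(X)=\sum_{i\in X}g_i$,
\item $\Sigma_0(X)=\{\sigma(Y)\colon Y\subset X\}$, which contains $0=\sigma(\emptyset)$, and
\item $\cZ_a(X)=\{Y\subset X\colon\sigma(Y)=a\}$.
\end{itemize}
Let $\one_X\in\Z^A$ be the incidence vector of $X$. If $\cZ$ is a family of subsets of $A$, then $\psi\colon\cZ\to\Z$ is called a \emph{Freiman map} if
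\[
\psi(X)+\psi(Y)=\psi(X')+\psi(Y')
\]
for all $X,Y,X',Y'\in\cZ$ with $\one_X+\one_Y=\one_{X'}+\one_{Y'}$. If $\psi$ is a Freiman map on $\cZ_a(A)$ and $U\subset B\subset A$, then $Y\mapsto\psi(U\cup Y)$ is a Freiman map on $\cZ_{a-\sigma(U)}(A\setminus B)$.

Our proofs use three known results. In the first, $z^g$ denotes the basis element of the group algebra that corresponds to $g$.

\begin{lemma}\label{le-olson}
Let $P$ be a finite abelian $p$-group. Then $\DD(P)=\DD^*(P)$. If $\prod_{i\in A}g_i$ is a sequence over $P$ with $|A|\ge\DD(P)$, then $\prod_{i\in A}(1-z^{g_i})=0$ in $\F_p[P]$, that is,
\[
\sum_{X\in\cZ_a(A)}(-1)^{|X|}\equiv0\pmod p\quad\text{for every }a\in P.
\]
\end{lemma}
\begin{proof}
See \cite[Part I]{Ol}.
\end{proof}

\begin{lemma}\label{le-cyclic}
Let $h_1\cdot\ldots\cdot h_\ell$ be a zero-sum free sequence over a cyclic group $H$ of order $n$, where $\ell>n/2$. Then there are a generator $h$ of $H$ and $a_1,\ldots,a_\ell\in\N$ such that $h_i=a_ih$ for all $i$ and $a_1+\ldots+a_\ell<n$.
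\end{lemma}
\begin{proof}
This is the theorem of Savchev and Chen \cite{SC}; see also Yuan \cite{Yu}.
\end{proof}

\begin{lemma}\label{le-AD}
For every $r\in\N$ there is $c_r\in\N$ such that $\eta(G)\le c_r\exp(G)$ for all finite abelian groups $G$ of rank at most $r$.
\end{lemma}
\begin{proof}
Alon and Dubiner \cite{AD} proved that $\mathsf s(C_m^r)\le c_rm$ for all $m$, and $G$ embeds in $C_m^r$ for $m=\exp(G)$.
\end{proof}

The next lemma provides the terms with which exchanges will be made. Its proof is in the spirit of the group algebra arguments for additive bases in \cite{ALM}.

\begin{lemma}\label{le-reserve}
Let $\prod_{i\in A}g_i$ be a sequence over a finite abelian $p$-group $P$. Then $A$ is a disjoint union of possibly empty sets $R_1,R_2,R_3,E$ such that $|E|\ge|A|-4\dd(P)$ and the subgroup $V=\la g_i\colon i\in E\ra$ is contained in $\Sigma_0(R_j)$ for each $j\in[1,3]$.
\end{lemma}

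\begin{proof}
For $R\subset A$, put $\Pi_R=\prod_{i\in R}(1-z^{g_i})\in\F_p[P]$, with $\Pi_\emptyset=1$. The support of $\Pi_R$ lies in $\Sigma_0(R)$, and $\Pi_R\ne0$ implies $|R|\le\dd(P)$ by Lemma \ref{le-olson}. We describe two ways of choosing a subset $R$ of a given set $A'\subset A$.

(a) Let $R\subset A'$ be maximal such that the coefficient of $z^0$ in $\Pi_R$ is nonzero. For $B\subset A'\setminus R$ we have
\[
z^{\sigma(B)}\Pi_R=\sum_{U\subset B}(-1)^{|U|}\Pi_{R\cup U}.
\]
By maximality, only $U=\emptyset$ contributes to the coefficient of $z^0$ on the right. So $-\sigma(B)$ is in the support of $\Pi_R$, and $-\Sigma_0(A'\setminus R)\subset\Sigma_0(R)$.

(b) Let $R\subset A'$ be maximal such that $\Pi_R\ne0$. Then $z^{g_i}\Pi_R=\Pi_R$ for all $i\in A'\setminus R$. So $\Sigma_0(R)$ contains a coset of $\la g_i\colon i\in A'\setminus R\ra$.

Starting from $A$, remove successively three sets $R_1,R_2,R'$ as in (a) and one set $R''$ as in (b). Let $E$ be what remains, and put $R_3=R'\cup R''$. Then $\Sigma_0(R'')$ contains a coset $a+V$, and $-a\in\Sigma_0(R')$. Hence $V\subset\Sigma_0(R_3)$. Finally, $V=-V\subset-\Sigma_0(R_3)\subset\Sigma_0(R_j)$ for $j\in\{1,2\}$.
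\end{proof}

\section{Proof of main theorems}

In this section, $q>1$ is a power of a prime $p$, and $K$ is a finite abelian group with $\exp(K)\mid q$ and $\DD(K)\le2q-1$. By Lemma \ref{le-olson},
\begin{equation}\label{eq-3q}
\DD(K\oplus C_q)=\DD(K)+q-1<3q.
\end{equation}

We begin with the extension of Olson's congruence. Counting zero-sum subsequences of lengths $q$ and $2q$ is familiar from work on the Kemnitz conjecture (see \cite{Re}), and cancellation between complementary sets is also used in \cite[Section 2]{PRT}. Here the count is made separately for each set $X$ in the sum, with the signs of the terms determined by $X$.

\begin{proposition}\label{pr-key}
Let $j\in\N_0$, let $\prod_{i\in A}g_i$ be a sequence over $K$ with $|A|\ge\DD(K)+jq$, let $a\in K$, and let $\psi\colon\cZ_a(A)\to\Z$ be a Freiman map. Then
\[
\sum_{X\in\cZ_a(A)}(-1)^{|X|}\binom{\psi(X)}j\equiv0\pmod p.
\]
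\end{proposition}

\begin{proof}
We use induction on $j$. The case $j=0$ is Lemma \ref{le-olson}. Suppose $j\ge1$, and fix $A'\subset A$ with $|A'|=\DD(K)+q-1$.

Let $X\in\cZ_a(A)$. Put $\varepsilon_i=1$ for $i\in X$ and $\varepsilon_i=-1$ for $i\notin X$, and consider the sequence $\prod_{i\in A'}(\varepsilon_ig_i,1)$ over $K\oplus\Z/q\Z$. A set $B\subset A'$ indexes a zero-sum subsequence of it if and only if $q$ divides $|B|$ and $2\sigma(B\cap X)=\sigma(B)$. By \eqref{eq-3q} and Lemma \ref{le-olson},
\[
1\equiv-\sum_{\substack{B\subset A',\ |B|\in\{q,2q\}\\ 2\sigma(B\cap X)=\sigma(B)}}(-1)^{|B|}\pmod p.
\]
Multiply by $(-1)^{|X|}\binom{\psi(X)}j$, sum over $X$, and collect the terms according to $B$ and $v=\sigma(B\cap X)$. We see that it suffices to prove
\[
T:=\sum_{U\in\cZ_v(B)}\ \sum_{Y\in\cZ_{a-v}(A\setminus B)}(-1)^{|U|+|Y|}\binom{\psi(U\cup Y)}j\equiv0\pmod p
\]
whenever $B\subset A$ has size $\nu q$ with $\nu\in\{1,2\}$ and $v\in K$ satisfies $2v=\sigma(B)$.

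We may assume that there exist $U_0\in\cZ_v(B)$ and $Y_0\in\cZ_{a-v}(A\setminus B)$. Set
\[
\alpha(U)=\psi(U\cup Y_0)-\psi(U_0\cup Y_0)\quad\text{and}\quad\beta(Y)=\psi(U_0\cup Y).
\]
The Freiman property gives $\psi(U\cup Y)=\alpha(U)+\beta(Y)$. By Vandermonde's identity, $T=\sum_{\ell=0}^j\lambda_\ell\,\mu_{j-\ell}$, where
\[
\lambda_\ell=\sum_{U\in\cZ_v(B)}(-1)^{|U|}\binom{\alpha(U)}\ell,\qquad
\mu_\ell=\sum_{Y\in\cZ_{a-v}(A\setminus B)}(-1)^{|Y|}\binom{\beta(Y)}\ell.
\]
If $\ell\in[\nu,j]$, then $|A\setminus B|\ge\DD(K)+(j-\ell)q$. As $\beta$ is a Freiman map, the induction hypothesis gives $p\mid\mu_{j-\ell}$. It remains to show that $p\mid\lambda_\ell$ for $\ell<\nu$.

Since $2v=\sigma(B)$, the family $\cZ_v(B)$ splits into pairs $\{U,B\setminus U\}$. Fix $i_0\in B$. Exactly one member of each pair avoids $i_0$. Therefore
\[
\lambda_0=\big(1+(-1)^{|B|}\big)N,\quad\text{where }\ N=\sum_{U\in\cZ_v(B\setminus\{i_0\})}(-1)^{|U|}.
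\]

\smallskip\noindent
CASE 1: $|B|=q$.

The factor $1+(-1)^q$ equals $0$ for odd $p$ and $2$ for $p=2$. Thus $p\mid\lambda_0$.

\smallskip\noindent
CASE 2: $|B|=2q$.

Since $|B|-1\ge\DD(K)$, Lemma \ref{le-olson} gives $p\mid N$, and so $p\mid\lambda_0$. The vector $\one_{U\cup Y_0}+\one_{(B\setminus U)\cup Y_0}$ does not depend on $U$. Hence $\gamma=\alpha(U)+\alpha(B\setminus U)$ is the same integer for all $U\in\cZ_v(B)$. As $|U|$ and $|B\setminus U|$ have the same parity, we obtain $\lambda_1=\gamma N$, and so $p\mid\lambda_1$.
\end{proof}

A \emph{weight} on a sequence $\prod_{i\in A}g_i$ over $K$ is a Freiman map $w\colon\cZ_0(A)\to\Z$ with $w(\emptyset)=0$ for which there are integers $s_i$, $i\in A$, such that
\[
w(X)\equiv\sum_{i\in X}s_i\pmod q\quad\text{for all }X\in\cZ_0(A).
\]
A weight restricts to a weight on every subsequence. We put
\[
\cZ^*(w)=\{X\in\cZ_0(A)\colon X\ne\emptyset\text{ and }q\mid w(X)\}.
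\]

\begin{lemma}\label{le-poly}
Let $w$ be a weight on a sequence $\prod_{i\in A}g_i$ over $K$, and let $f\in\Q[x,y]$ satisfy $f(\Z^2)\subset\Z$ and have total degree at most $|A|-\DD(K)$. Then
\[
\sum_{X\in\cZ_0(A)}(-1)^{|X|}f\big(w(X),|X|\big)\equiv0\pmod p.
\]
\end{lemma}

\begin{proof}
The polynomial $f$ is an integer linear combination of products $\binom x\ell\binom ym$ with $\ell+m\le\deg f$. So it suffices to show that
\[
F=\sum_{X\in\cZ_0(A)}(-1)^{|X|}(1+\xi)^{w(X)}(1+\zeta)^{|X|}\in\F_p[[\xi,\zeta]]
\]
has no term of total degree at most $|A|-\DD(K)$.

Write $w(X)=\sum_{i\in X}s_i+q\psi(X)$. Then $\psi\colon\cZ_0(A)\to\Z$ is a Freiman map. The series $u_i=(1+\xi)^{s_i}(1+\zeta)-1$ has no constant term, and
\[
(1+\xi)^{w(X)}(1+\zeta)^{|X|}=(1+\xi^q)^{\psi(X)}\prod_{i\in X}(1+u_i).
\]
Expanding the right side, we get
\[
F=\sum_{j\ge0}\ \sum_{I\subset A}\xi^{jq}\Big(\prod_{i\in I}(-u_i)\Big)\sum_{Y\in\cZ_{-\sigma(I)}(A\setminus I)}(-1)^{|Y|}\binom{\psi(I\cup Y)}j.
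\]
The summand for $(j,I)$ has only terms of degree at least $jq+|I|$. If $jq+|I|\le|A|-\DD(K)$, then its inner sum vanishes in $\F_p$ by Proposition \ref{pr-key}, applied to $A\setminus I$.
\end{proof}

\begin{lemma}\label{le-bound}
Let $c\in\N$ and let $w$ be a weight on a sequence $\prod_{i\in A}g_i$ over $K$.
\begin{enumerate}
\item[1.] If $0<w(X)<cq$ for all $X\in\cZ^*(w)$, then $|A|<cq+\dd(K)$.
\item[2.] If $0<w(X)<\max\{cq,|X|\}$ for all $X\in\cZ^*(w)$, then $|A|<cq+2\dd(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_0(x)=\binom{x-1}{cq-1}$. Then $f_0(0)=\pm1$, and $f_0$ vanishes on $[1,cq-1]$. The identity $xf_0(x)=cq\binom x{cq}$ shows that $p\mid f_0(x)$ for every integer $x$ not divisible by $q$.

1. We have $p\mid f_0(w(X))$ for every nonempty $X\in\cZ_0(A)$. If $|A|\ge cq+\dd(K)$, then Lemma \ref{le-poly} applies to $f_0$ and gives $p\mid f_0(0)$, a contradiction.

2. Let $X\in\cZ^*(w)$ and $i\in X$. If $Y\in\cZ^*(w)$ and $Y\subset X\setminus\{i\}$, then $w(X\setminus Y)=w(X)-w(Y)$. So $X\setminus Y\in\cZ^*(w)$, and $0<w(Y)<w(X)$. Item 1, applied to $X\setminus\{i\}$ with $w(X)/q$ in place of $c$, yields $|X|-w(X)\le\dd(K)$. By hypothesis, it follows that
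\[
w(X)\in[1,cq-1]\quad\text{or}\quad|X|-w(X)\in[1,\dd(K)].
\]
Thus $f(x,y)=f_0(x)\binom{y-x-1}{\dd(K)}$ satisfies $p\mid f(w(X),|X|)$ for every nonempty $X\in\cZ_0(A)$, while $f(0,0)=\pm1$. Since $\deg f=cq-1+\dd(K)$, Lemma \ref{le-poly} rules out $|A|\ge cq+2\dd(K)$.
\end{proof}

Next we use blocks to obtain a weight from a long sequence over $K\oplus C_{qn}$.

\begin{proposition}\label{pr-lift}
Let $c,n\in\N$ with $\eta(K\oplus C_q)\le cq$ and $n\ge20c+440$, and let $d\in[0,4q]$. Let $S$ be a sequence of length $qn+d$ over $G=K\oplus C_{qn}$ that has no zero-sum subsequence with length in $[1,qn]$. Then there is a sequence of length $cq+d$ over $K$ with a weight $w$ such that
\[
0<w(X)<\max\{cq,|X|\}\quad\text{for all }X\in\cZ^*(w).
\]
If $S$ is zero-sum free, then moreover $w(X)<cq$ for all $X\in\cZ^*(w)$.
\end{proposition}

\begin{proof}
Set
\[
b=2c+44,\quad\text{so that }\ n\ge10b.
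\]
Let $H=qG\cong C_n$, and let $\varphi\colon G\to Q=G/H\cong K\oplus C_q$ be the canonical epimorphism. Write $S=\prod_{i\in\Lambda}g_i$. In this proof, $\sigma$ and $\Sigma_0$ refer to sums in $G$. We call $X\subset\Lambda$ a \textbf{block} if $\sigma(X)\in H$. By \eqref{eq-3q}, a set that contains no nonempty block has at most $\dd(Q)<3q$ elements.

Since $\eta(Q)\le cq$, we can successively choose disjoint nonempty blocks $W_1,\ldots,W_{n-c}$, each of size at most $q$. Their union has fewer than $qn$ elements, so their sums form a zero-sum free sequence over $H$. By Lemma \ref{le-cyclic}, there are a generator $h$ of $H$ and $a_i\in\N$ with
\begin{equation}\label{eq-ai}
\sigma(W_i)=a_ih\ \text{ for all }i\in[1,n-c]\quad\text{and}\quad\sum_{i=1}^{n-c}(a_i-1)\le c-1.
\end{equation}
For a nonempty block $X$, define $\omega(X)\in[1,n]$ by $\sigma(X)=\omega(X)h$. Put $\omega(\emptyset)=0$.

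\begin{claim}\label{cl-1}
Let $m\in\{c,b\}$, and let $X$ be a nonempty block disjoint from $W_1,\ldots,W_{n-m}$. Then $q\,\omega(X)<\max\{mq,|X|\}$. If $S$ is zero-sum free, then $\omega(X)<m$.
\end{claim}

\begin{proof}[Proof of \ref{cl-1}]
By \eqref{eq-ai}, none of $a_1,\ldots,a_{n-m}$ exceeds $c$, and at least $n-m-c+1\ge c$ of them equal $1$. Hence their subsums cover $[0,n-m]$. Suppose $\omega(X)\ge m$, and choose $J\subset[1,n-m]$ with $\sum_{i\in J}a_i=n-\omega(X)$. Then $X\cup\bigcup_{i\in J}W_i$ is nonempty and has sum zero, so $S$ is not zero-sum free. This set has at most $|X|+q(n-\omega(X))$ elements, and by hypothesis it has more than $qn$. Thus $q\,\omega(X)<|X|$.
\end{proof}

Choose a set $A\subset\Lambda$ of size $cq+d$ disjoint from $W_1,\ldots,W_{n-c}$. Enlarge it to a set $\Omega\subset\Lambda$ of size $bq$ disjoint from $W_1,\ldots,W_{n-b}$. By \ref{cl-1},
\begin{equation}\label{eq-small}
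\omega(X)\in[0,b-1]\quad\text{for every block }X\subset\Omega.
\end{equation}
Apply Lemma \ref{le-reserve} to the sequence $\prod_{i\in\Omega\setminus A}\varphi(g_i)$. We obtain disjoint sets $R_1,R_2,R_3,E\subset\Omega\setminus A$ and the subgroup $V=\la\varphi(g_i)\colon i\in E\ra$ of $Q$, where
\begin{equation}\label{eq-E}
|E|\ge bq-(cq+d)-4\dd(Q)>(b-c-16)q.
\end{equation}
For $j\in[1,3]$ and $u\in V$, choose $r_j(u)\in\Sigma_0(R_j)$ with $\varphi(r_j(u))=u$. Set
\[
G_0=\varphi^{-1}(V)\quad\text{and}\quad\mathcal X=\{X\subset A\cup E\colon\sigma(X)\in G_0\}.
\]
The next step is the standard averaging of a cocycle, as used for approximate representations in \cite{Ka}.

\begin{claim}\label{cl-2}
There is a homomorphism $\theta\colon G\to\Z/qn\Z$ with $\theta(h)=q+qn\Z$ such that, for every $X\in\mathcal X$, the class $\theta(\sigma(X))$ contains an integer $w(X)$ with $-2bq<w(X)<3bq$.
\end{claim}

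\begin{proof}[Proof of \ref{cl-2}]
Write $r=r_1$ and let $u,v\in V$. Each of the elements
\[
r(u)+r_2(-u),\qquad r(v)+r_3(-v),\qquad r(u+v)+r_2(-u)+r_3(-v)
\]
is the sum of a block in $\Omega$. Add the first two and subtract the third. By \eqref{eq-small}, there is an integer $\kappa(u,v)$ with
\begin{equation}\label{eq-kappa}
r(u)+r(v)-r(u+v)=\kappa(u,v)h\quad\text{and}\quad-b<\kappa(u,v)<2b.
\end{equation}
For $u,v,x\in V$, we have
\[
\kappa(u,v)+\kappa(u+v,x)=\kappa(v,x)+\kappa(u,v+x).
\]
Indeed, either side multiplied by $h$ equals $r(u)+r(v)+r(x)-r(u+v+x)$, and the two sides differ by less than $6b<n$. Let $\rho(u)=|V|^{-1}\sum_{x\in V}\kappa(u,x)$. Averaging over $x$ gives
\begin{equation}\label{eq-rho}
\kappa(u,v)+\rho(u+v)=\rho(u)+\rho(v)\quad\text{and}\quad-b<\rho(u)<2b.
\end{equation}
Every element of $G_0$ has the form $r(u)+\ell h$, with $u\in V$ unique and $\ell\in\Z$ unique modulo $n$. Define
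\[
\theta\colon G_0\to\Q/qn\Z\quad\text{by}\quad\theta\big(r(u)+\ell h\big)=q\big(\rho(u)+\ell\big)+qn\Z.
\]
By \eqref{eq-kappa} and \eqref{eq-rho}, this is a homomorphism, and $\theta(h)=\theta(r(0)+h)-\theta(r(0))=q+qn\Z$. Since $\Q/qn\Z$ is divisible, $\theta$ extends to $G$. Since $qnG=\{0\}$, all its values lie in $\Z/qn\Z$.

Let $X\in\mathcal X$ and $u=\varphi(\sigma(X))$. Both $\sigma(X)+r_2(-u)$ and $r(u)+r_2(-u)$ are sums of blocks in $\Omega$. So $\sigma(X)=r(u)+\ell h$ with $|\ell|<b$, by \eqref{eq-small}. Then $w(X)=q(\rho(u)+\ell)$ represents $\theta(\sigma(X))$, hence is an integer, and it lies in the required range.
\end{proof}

As $5bq<qn$, the integer $w(X)$ is unique. By \eqref{eq-small}, it follows that
\begin{equation}\label{eq-wblock}
w(X)=q\,\omega(X)\quad\text{for every block }X\subset A\cup E.
\end{equation}
In particular, $w(\emptyset)=0$. Let $X,Y,X',Y'\in\mathcal X$ with $\one_X+\one_Y=\one_{X'}+\one_{Y'}$. Then $w(X)+w(Y)$ and $w(X')+w(Y')$ are congruent modulo $qn$ and differ by less than $10bq\le qn$. So they are equal, and $w$ is a Freiman map on $\mathcal X$.

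\begin{claim}\label{cl-3}
There is some $e\in G_0$ with $\theta(e)=1+qn\Z$.
\end{claim}

\begin{proof}[Proof of \ref{cl-3}]
All subsets of $E$ belong to $\mathcal X$. Put $t_i=w(\{i\})$ for $i\in E$. By the Freiman property, $w(X)=\sum_{i\in X}t_i$ for all $X\subset E$. If some $t_i$ equals $1$, we take $e=g_i$. Assume that none does. Then $E$ is the union of
\[
E^-=\{i\in E\colon t_i\le0\}\quad\text{and}\quad E^+=\{i\in E\colon t_i\ge2\}.
\]
By \eqref{eq-wblock}, the set $E^-$ contains no nonempty block, so $|E^-|<3q$. Let $X$ be a maximal block in $E^+$. Then $E^+\setminus X$ contains no nonempty block, so $|E^+\setminus X|<3q$. Now \eqref{eq-E} gives $|X|>(b-c-22)q=bq/2$. Hence $q\,\omega(X)=w(X)\ge2|X|>bq$, contradicting \eqref{eq-small}.
\end{proof}

It follows that $\ord(e)=qn$ and $G=\ker\theta\oplus\la e\ra$. By the structure theorem for finite abelian groups, $G/\la e\ra\cong K$. We may thus regard $\prod_{i\in A}(g_i+\la e\ra)$ as a sequence of length $cq+d$ over $K$. Its zero-sum subsequences are indexed by
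\[
\cZ=\{X\subset A\colon\sigma(X)\in\la e\ra\},
\]
and $\cZ\subset\mathcal X$ because $e\in G_0$. Choosing integers $s_i\in\theta(g_i)$, we see that the restriction of $w$ to $\cZ$ is a weight.

For $X\in\cZ$, we have $\sigma(X)=w(X)e$. If $X$ is nonempty and $q\mid w(X)$, then $X$ is a block, and $w(X)=q\,\omega(X)>0$ by \eqref{eq-wblock}. Both upper bounds on $w(X)$ now follow from \ref{cl-1} with $m=c$.
\end{proof}

We can now deduce the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Write $G=K\oplus\la e\ra$ with $\ord(e)=qn$. By Lemma \ref{le-olson}, we have $\DD^*(G)=qn+\dd(K)$. Let $T$ be a zero-sum free sequence over $K$ of length $\dd(K)$. Note that $2\dd(K)<4q$.

1. The sequence $Te^{qn-1}$ is zero-sum free, so $\DD(G)\ge qn+\dd(K)$. Assume that some sequence of length $qn+\dd(K)$ over $G$ is zero-sum free. By Proposition \ref{pr-lift}, there is a sequence of length $cq+\dd(K)$ over $K$ with a weight $w$ such that $0<w(X)<cq$ for all $X\in\cZ^*(w)$. This contradicts Lemma \ref{le-bound}.1.

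2. Let $T'$ be obtained from $T$ by adding $e$ to every term. Consider a zero-sum subsequence of $TT'e^{qn-1}$ of length at most $qn$. It has either no terms or exactly $qn$ terms from $T'e^{qn-1}$. In the first case it is a subsequence of $T$, hence trivial. In the second case it has no term from $T$ and at least one from $T'$, which is impossible since $T$ is zero-sum free. Thus $\eta(G)\ge qn+2\dd(K)$. If this inequality were strict, then Proposition \ref{pr-lift} would apply with $d=2\dd(K)$, contradicting Lemma \ref{le-bound}.2.

3. The sequence $Te^{kqn-1}$ does not have $k$ disjoint nontrivial zero-sum subsequences, so $\DD_k(G)\ge kqn+\dd(K)$. For the upper bound we use induction on $k$, starting from Item 1. If $k\ge2$, then $kqn+\dd(K)\ge\eta(G)$ by Item 2. From a sequence of this length we can therefore remove a nontrivial zero-sum subsequence of length at most $qn$, and the induction hypothesis applies to the remaining terms.
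\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $n_0=20c_3+440$, with $c_3$ as in Lemma \ref{le-AD}. Put $K=C_{n_1}\oplus C_{n_2}$, $q=n_2$, and $n=n_3/n_2$. Then $\DD(K)=n_1+n_2-1\le2q-1$ by Lemma \ref{le-olson}, and $\eta(K\oplus C_q)\le c_3q$. All three formulas follow from Theorem \ref{main}.
\end{proof}

\end{document}
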